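# Uniform bounds for parameter ideals: Huneke's relation type question and the index of reducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parameter ideals of a Noetherian local ring have bounded relation type if and only if the ring has polynomial type at most one. In particular, a complete equidimensional local ring has this property if and only if its non-Cohen–Macaulay locus has dimension at most one. This settles the remaining case of Huneke's relation type question. The same method shows that the index of reducibility of parameter ideals is bounded if and only if the polynomial type is at most two, which answers a question of Quy. Both results hold for modules and in every characteristic.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring and $M$ a finitely generated module of dimension $d\ge1$. We write $\mu$ for the minimal number of generators and $(-)^\vee$ for the Matlis dual.

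For $I=(x_1,\dots,x_e)$, the Rees module $\mathcal R(I;M)=\bigoplus_j I^jM\tau^j$ is a quotient of $M[T]=M[T_1,\dots,T_e]$ via $T_i\mapsto x_i\tau$. Let $Z=Z(x;M)$ be the kernel. The *relation type* $\operatorname{rt}(I;M)$ is the least $r\ge1$ such that $Z$ is generated in degrees at most $r$.

Castelnuovo–Mumford regularity with respect to $(T)$ satisfies $\operatorname{reg}E=\max\{j-i: H_i(T;E)_j\neq0\}$ [BCV]. Since $Z/(T)Z\cong H_1(T;\mathcal R(I;M))$, we have
$$\operatorname{rt}(I;M)\le \operatorname{reg}\mathcal R(I;M)+1. \tag{1}$$

The *index of reducibility* of a parameter ideal $Q$ is $\operatorname{ir}(Q;M)=\dim_k\operatorname{Soc}(M/QM)$. Cuong's *polynomial type* [C1, C2] is
$$p(M)=\max_{i<d}\ \dim_{\widehat R}H^i_{\mathfrak m}(M)^\vee .$$
If $R$ is complete and $M$ is equidimensional, $p(M)$ is the dimension of the non-Cohen–Macaulay locus of $M$.

### Previous results

Huneke asked whether $\operatorname{rt}(Q;R)$ is bounded over all parameter ideals $Q$ of a complete equidimensional local ring.

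- The answer is yes when $p(R)\le0$. This is due to Lai [La] for finite residue fields and to Wang [W2] in general. Linh and Trung [LT] bounded the regularity in this case.
- Wang [W1] proved boundedness in dimension two.
- Aberbach found a non-reduced counterexample with $p(R)=2$ [AGH, Example 2.1].
- For the remaining case $p(R)=1$, Aberbach, Ghezzi and Hà proved boundedness when $R$ is formally unmixed and the ideal of homology multipliers of $\widehat R$ is prime [AGH, Theorem 7.2].

To my knowledge, the general case $p(R)=1$ has remained open. So have the problems of characterizing the rings with bounded relation type [LT] and of finding a domain with unbounded relation type [AGH, §2].

Goto and Suzuki [GS] bounded the index of reducibility when $p(M)\le0$ and for rings of dimension at most three. They also gave a four-dimensional ring for which it is unbounded. Quy [Q] bounded it when $p(M)\le1$, and asked whether boundedness is equivalent to $p(M)\le2$.

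### New results

In both theorems, $Q$ ranges over the parameter ideals of $M$.

**Theorem A.** *The following are equivalent.*

1. $p(M)\le1$.
2. $\sup_Q\operatorname{reg}\mathcal R(Q;M)<\infty$.
3. $\sup_Q\operatorname{rt}(Q;M)<\infty$.
4. $\sup_{Q\subseteq\mathfrak m^\nu}\operatorname{rt}(Q;M)<\infty$ *for some* $\nu\geq 1$.

**Theorem B.** *The following are equivalent.*

1. $p(M)\le2$.
2. $\sup_Q\operatorname{ir}(Q;M)<\infty$.
3. $\sup_{Q\subseteq\mathfrak m^\nu}\operatorname{ir}(Q;M)<\infty$ *for some* $\nu\geq1$.

Thus Huneke's question has a positive answer for a complete equidimensional ring exactly when its non-Cohen–Macaulay locus has dimension at most one. This includes all complete domains of dimension three and all complete normal domains of dimension four. On the other hand, the four-dimensional domain $k[[a^4,a^3b,ab^3,b^4]][[u,v]]$ has unbounded relation type. The bounds we obtain are not explicit.

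### Method

The strategy comes from Klein [K], who characterized finite length local cohomology by uniform bounds on Koszul cohomology. She uses a spectral sequence to move the problem from $M$ to the modules $H^i_{\mathfrak m}(M)^\vee$. If one of these is too large, she constructs parameter ideals, arbitrarily deep in $\mathfrak m$, that detect a prime in its support.

We carry out this strategy one and two dimensions higher. Lengths are no longer bounded there, so we replace bounded length by a uniform coherence property that survives spectral sequences. The converses need different parameter ideals, which are constructed in §5 and §6.

## 2. Reductions

**Lemma 2.1.** *Let $R$ be local, $\mathfrak b\subseteq\mathfrak m$ an ideal, and $f_1,\dots,f_e\in\mathfrak m$ with $e\le\dim R$. Suppose some of the $f_i$ form a system of parameters of $R/\mathfrak b$. Then there are $x_i\equiv f_i \pmod{\mathfrak b}$ such that $x_1,\dots,x_e$ is part of a system of parameters of $R$.*

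*Proof.* List the system of parameters of $R/\mathfrak b$ first. Then $\dim R/(\mathfrak b+(f_1,\dots,f_i))\le\dim R-i$ for all $i\le e$. Suppose $x_1,\dots,x_{i-1}$ have been chosen. The ideal $\mathfrak b+(f_i)$ lies in none of the finitely many primes $\mathfrak p\supseteq(x_1,\dots,x_{i-1})$ with $\dim R/\mathfrak p=\dim R-i+1$. By the coset form of prime avoidance, some $x_i\in f_i+\mathfrak b$ avoids them all. ∎

To prove the theorems we may replace $R$ by $R/\operatorname{Ann}M$ and then complete. Indeed, the parameter ideals of a local ring and of its completion correspond bijectively, and our invariants are unchanged.

By Cohen's theorem, $R$ is then a quotient of a complete Gorenstein local ring $S$ of dimension $d$. Systems of parameters of $S$ map to systems of parameters of $R$. By Lemma 2.1, every system of parameters of $R$ arises in this way.

For any finitely generated module $M$ over a Gorenstein local ring $(S,\mathfrak m,k)$, put
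$$\mathfrak a=\prod_{i\ge1}\operatorname{Ann}\operatorname{Ext}^i_S(M,S),\qquad \delta=\dim S/\mathfrak a .$$
The formation of $\mathfrak a$ commutes with localization and completion. If $\mathfrak p\not\supseteq\mathfrak a$, then $M_{\mathfrak p}$ is zero or maximal Cohen–Macaulay. If $\dim M=\dim S$, local duality gives $\delta=p(M)$.

By (1), Theorems A and B therefore follow from the next statement, in which we do not assume $\dim M=\dim S$.

**Theorem 2.2.** *Let $S$ be a complete Gorenstein local ring of dimension $d\ge1$, let $M$ be a finitely generated $S$-module, and fix $\nu\ge1$. Let $Q$ range over the parameter ideals of $S$.*

- **(U1)** *If $\delta\le1$, then $\operatorname{reg}\mathcal R(Q;M)$ is bounded.*
- **(U2)** *If $\delta\le2$, then $\operatorname{ir}(Q;M)$ is bounded.*
- **(L1)** *If $\delta\ge2$, then $\operatorname{rt}(Q;M)$ is unbounded for $Q\subseteq\mathfrak m^\nu$.*
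- **(L2)** *If $\delta\ge3$, then $\operatorname{ir}(Q;M)$ is unbounded for $Q\subseteq\mathfrak m^\nu$.*

The next lemma allows us to localize when proving (L1) and (L2).

**Lemma 2.3.** *Let $S$ be Gorenstein local with system of parameters $x_1,\dots,x_e,z_1,\dots,z_{d-e}$. Put $Q_N=(x,z_1^N,\dots,z_{d-e}^N)$. For $N\gg0$,*
$$\operatorname{rt}(Q_N;M)\ge\operatorname{rt}((x);M),\qquad \operatorname{ir}(Q_N;M)\ge\mu(\operatorname{Hom}_S(M,S/(x))).$$

*Proof.* Let $r=\operatorname{rt}((x);M)$ and $Z=Z(x;M)$. We may assume $r\ge2$. Choose $F\in Z_r$ outside $Z'=\sum_iT_iZ_{r-1}$.

Suppose $\operatorname{rt}(Q_N;M)<r$. Express $F$ in terms of relations of degree $r-1$ on the generators of $Q_N$, and set the last $d-e$ variables equal to zero. This gives $F=\sum_{i\le e}T_iG_i$, where $G_i\in M[T]_{r-1}$ and $G_i(x)\in\mathfrak m^NM$.

Apply the Artin–Rees lemma to the image of the evaluation map $M[T]_{r-1}\to M$. It gives $G_i\in Z_{r-1}+\mathfrak m^{N-a}M[T]_{r-1}$, with $a$ independent of $N$. Hence $F\in Z'+\mathfrak m^{N-a}M[T]_r$. By Krull's intersection theorem this fails for $N\gg0$.

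For the second inequality, $\varinjlim_N M/Q_NM=H^{d-e}_{\mathfrak m}(M/xM)$ is the Matlis dual of $\operatorname{Hom}(M,S/(x))$. Its socle therefore has dimension $\mu(\operatorname{Hom}(M,S/(x)))$. Socles commute with direct limits, so $\operatorname{Soc}(M/Q_NM)$ maps onto this socle for $N\gg0$. ∎

**Reduction to $\delta=2$ in (L1) and $\delta=3$ in (L2).** Let $\mathfrak q$ be a prime of height $h$, and let $Q'\subseteq\mathfrak q^\nu S_{\mathfrak q}$ be a parameter ideal of $S_{\mathfrak q}$. The ideal $J=\{y\in\mathfrak q^\nu: y/1\in Q'\}$ has radical $\mathfrak q$, and $J_{\mathfrak q}=Q'$.

By prime avoidance, choose $x_1,\dots,x_h\in J$ so that $x_i$ avoids both the minimal primes of $(x_1,\dots,x_{i-1})$ and the preimage of $(x_1,\dots,x_{i-1})S_{\mathfrak q}+\mathfrak qQ'$. Then $x$ is a regular sequence and $(x)S_{\mathfrak q}=Q'$.

Relation type and numbers of generators do not increase under localization. Also $\mu(\operatorname{Hom}(M_{\mathfrak q},S_{\mathfrak q}/Q'))=\operatorname{ir}(Q';M_{\mathfrak q})$ by Matlis duality. Lemma 2.3 thus gives a parameter ideal $Q\subseteq\mathfrak m^\nu$ with
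$$\operatorname{rt}(Q;M)\ge\operatorname{rt}(Q';M_{\mathfrak q}),\qquad \operatorname{ir}(Q;M)\ge\operatorname{ir}(Q';M_{\mathfrak q}).$$
Choose $\mathfrak q$ with $\dim(S/\mathfrak a)_{\mathfrak q}=2$, respectively $3$, and replace $S$ by the completion of $S_{\mathfrak q}$. This achieves the reduction.

## 3. Coherent families

Fix a complete regular local ring $A$ with residue field $k$. Let $P=A[T_1,\dots,T_s]$, where $s\ge0$. Modules in this section are graded, and maps preserve degrees. When $s=0$ we place all modules in degree zero.

Call a family of $P$-modules

- *small* if its members are quotients of one fixed finitely generated graded free module;
- *bounded* if its members are finitely generated and have only finitely many Betti tables $(\dim_k\operatorname{Tor}^P_i(E,k)_j)_{i,j}$;
- *tame* if every small family of submodules of its members is bounded;
- *coherent* if it is small and tame.

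Coherent families are bounded, and bounded families are small. Operations on families are performed member by member, and the maps involved may vary arbitrarily.

**Lemma 3.1.**

(a) *In a family of short exact sequences, if two of the three terms are bounded, so is the third. If the middle term is small and the quotient is bounded, then the kernel is small.*

(b) *Submodules and extensions of tame families are tame.*

(c) *Kernels, images, cokernels and extensions of coherent families are coherent.*

*Proof.* Part (a) follows from the long exact sequence of $\operatorname{Tor}^P(-,k)$, since $P$ has finite global dimension.

In (b), the claim about submodules is immediate. Let $0\to E_1\to E\to E_2\to0$ have tame ends, and let $E'\subseteq E$ be small. The image of $E'$ in $E_2$ is small, hence bounded. By (a), $E'\cap E_1$ is small, hence bounded. So $E'$ is bounded.

For (c), extensions are covered by (b). The image of a map of coherent families is small and tame, hence bounded. The kernel is then small by (a), and it is tame. The cokernel is small. A small family of submodules of the cokernel has small preimage, which is therefore bounded. By (a) that family is bounded. ∎

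We use two standard facts about a polynomial ring $\kappa[T]$ over a field.

- **(F1)** Homogeneous ideals generated in bounded degree have finitely many Betti tables, and hence finitely many Hilbert functions. This follows from Hermann's degree bounds for syzygies [He].
- **(F2)** The quotients of a fixed finitely generated graded free module that have a fixed Hilbert function have finitely many Betti tables. Their graded Betti numbers are at most those of the lexicographic quotient [Pa].

**Proposition 3.2.** *Let $W$ be a finitely generated $A$-module. Suppose that $\dim W\le1$, or that $s=0$ and $\dim W\le2$. Then the one-member family $W[T]$ is coherent.*

This is a form of uniform coherence. Compare Sally [Sa] for two-dimensional local rings and Aschenbrenner [As] for polynomial rings over Prüfer domains.

*Proof.* We induct on $\dim W$. By prime filtrations and Lemma 3.1(c), we may assume $W=A/\mathfrak p$. Its normalization $V$ is local and module-finite over $W$.

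Let $J$ range over a small family of ideals of $W[T]$, and put $J'=JV[T]$. We first show that $J'$ is bounded. By Lemma 3.1(a), this holds whenever the modules $J'$ have finite free $V[T]$-resolutions of finitely many graded shapes.

*Dimension 0.* Here $V=k$, and (F1) applies.

*Dimension 1.* Here $V$ is a discrete valuation ring, with uniformizer $\pi$. The graded pieces of $J'$ are free over $V$. So $J'/\pi J'$ has the same Hilbert function as the ideal $J'\otimes_V\operatorname{Frac}V$, and by (F1) there are finitely many such functions. The modules $J'/\pi J'$ are quotients of a fixed free $(V/\pi)[T]$-module, so by (F2) they have finitely many Betti tables. Since $\pi$ is a nonzerodivisor on $J'$, these are the Betti tables of $J'$ over $V[T]$.

*Dimension 2, with $s=0$.* Here $V$ is Cohen–Macaulay. Take $0\to U\to V^a\to J'\to0$ with $a$ fixed. By the depth lemma, $U$ is zero or Cohen–Macaulay of dimension two. Fix parameters $u,v\in A$ for $V$. Then
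$$\ell_A(U/(u,v)U)=e((u,v);U)\le a\,e((u,v);V).$$
Since $u,v$ is $U$-regular,
$$\beta_i^A(U)\le\beta_i^A(U/(u,v)U)\le \ell_A(U/(u,v)U)\,\beta_i^A(k).$$
So $U$ is bounded, and hence so is $J'$.

Now choose $0\ne c\in W$ with $cV\subseteq W$. Then $cJ'\subseteq J\subseteq J'$. Because $J'$ is bounded, $J'/cJ'$ is a cokernel of maps between free $(W/cW)[T]$-modules of finitely many graded shapes. It is coherent by induction and Lemma 3.1(c). Its small family of submodules $J/cJ'$ is therefore bounded. Since $cJ'\cong J'$ is bounded, so is $J$. ∎

The next lemma is close to Planas-Vilanova's bound on relation type in dimension one [Pl].

**Lemma 3.3.** *Let $s\ge1$, and let $W$ be a finitely generated $A$-module with $\dim W\le1$. For $x\in A^s$, make $W[\tau]$ a $P$-module by letting $T_i$ act as $x_i\tau$. As $x$ varies, these modules form a tame family.*

*Proof.* By prime filtrations, normalization and Lemma 3.1(b), we may assume that $W=V$ is a field or a discrete valuation ring, finite over $A$. Choose $j$ with $(x)V=x_jV$. A submodule of $V[\tau]$ generated in degrees at most $a$ lies in
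$$V\oplus V\tau\oplus\dots\oplus V\tau^{a-1}\oplus\tau^aV[x_j\tau].$$
This module has a filtration with factors $V(-i)$ for $0\le i<a$, and $V[x_j\tau](-a)$. Each factor is a shifted quotient of $V[T]$ by at most $s$ linear forms. So for fixed $a$ the displayed modules form a coherent family, by Proposition 3.2 and Lemma 3.1(c). ∎

## 4. The upper bounds

Let $S$ and $M$ be as in Theorem 2.2, and choose a complete regular local ring $A$ mapping onto $S$. Write $(-)^*=\operatorname{Hom}_S(-,S)$.

Take resolutions $F\to M$ and $G\to M^*$ by finitely generated free $S$-modules. Splice them along $F_0\to M\to M^{**}\to G_0^*$ to obtain
$$L:\quad\cdots\to F_1\to F_0\to G_0^*\to G_1^*\to\cdots,\qquad L_0=F_0 .$$
This complex has the following properties.

- $H_i(L)=0$ for $i>0$. Also $H_i(L)=0$ for $i\ll0$, because $S$ is Gorenstein.
- $\dim H_i(L)\le\delta$ for all $i$, because $L_{\mathfrak p}$ is exact whenever $M_{\mathfrak p}$ is zero or maximal Cohen–Macaulay.
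- $H_i(Y\otimes_SL)=\operatorname{Tor}_i^S(Y,M)$ for all $i\ge1$ and all $S$-modules $Y$.

**Lemma 4.1.** *Suppose that $\delta\le1$, or that $s=0$ and $\delta\le2$. Let $Y$ range over graded $S[T]$-modules having finite free $S[T]$-resolutions $\mathbb G$ of one fixed graded shape. Then each family $H_i(Y\otimes_SL)$ is coherent, and $Y\otimes_SM$ is bounded.*

*Proof.* Since $\mathbb G$ is finite and $L$ consists of free modules, $\mathbb G\otimes_SL\to Y\otimes_SL$ is a quasi-isomorphism. This gives a spectral sequence of graded $P$-modules
$$E^1_{a,b}=\mathbb G_a\otimes_SH_b(L)\ \Longrightarrow\ H_{a+b}(Y\otimes_SL).$$
Its nonzero terms lie in a fixed finite region, and they are coherent by Proposition 3.2. By Lemma 3.1(c), the terms on every later page and the abutment are coherent.

The finite complex $\mathbb G\otimes_SM$ has fixed terms. For $i\ge1$ its homology is $\operatorname{Tor}^S_i(Y,M)=H_i(Y\otimes_S L)$, which is bounded. Working down from the top of the complex with Lemma 3.1(a), all its cycles and boundaries are bounded. Hence so is its zeroth homology $Y\otimes_SM$. ∎

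**Proof of (U2).** Take $s=0$ and $Y=S/Q$, resolved by the Koszul complex. By Lemma 4.1, the modules $M/QM$ have bounded Betti numbers over $A$. The Betti number in homological degree $\dim A$ is $\dim_k\operatorname{Soc}(M/QM)$. ∎

**Proof of (U1).** Take $s=d$ and $Y=\mathcal R(Q;S)$, where $Q=(x_1,\dots,x_d)$. Since $x$ is a regular sequence,
$$Y=S[T]/(x_iT_j-x_jT_i)_{i,j}.$$
This is resolved by the Eagon–Northcott complex, whose graded shape depends only on $d$. (For $d=1$, $Y=S[T]$.) So Lemma 4.1 applies.

Put $K=\operatorname{Tor}_1^S(S[\tau]/Y,M)$. Tensoring $0\to Y\to S[\tau]\to S[\tau]/Y\to0$ with $M$ and with $L$ gives exact sequences of graded $P$-modules
$$0\to K\to Y\otimes_SM\to\mathcal R(Q;M)\to0,$$
$$0\to K\to H_0(Y\otimes_SL)\to H_0(L)[\tau].$$
In the second sequence the middle term is coherent, and the last term is tame by Lemma 3.3. So the image of the last map is bounded, and hence $K$ is bounded.

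The first sequence now shows that the modules $\mathcal R(Q;M)$ have finitely many Betti tables over $P$. Since $H_i(T;-)=\operatorname{Tor}^P_i(-,A)$, their regularities are bounded. ∎

## 5. Unbounded relation type

We prove (L1). By §2 we may assume $\delta=2$. By Lemma 2.3 it suffices to find regular sequences in $\mathfrak m^\nu$, of any length, with unbounded relation type on $M$.

### The sequences

Let $t<d$ be the least index with $\dim H^t_{\mathfrak m}(M)^\vee=2$. Put $H=H^t_{\mathfrak m}(M)$ and $e=t+1$. Then $\mathfrak aH=0$. Since $\dim H^j_{\mathfrak m}(M)^\vee\le j$ for all $j$, we have $3\le e\le d$.

Choose $\mathfrak p\in\operatorname{Supp}H^\vee$ with $\dim S/\mathfrak p=2$, and let $V$ be the normalization of $S/\mathfrak p$. There is a nonzero $S$-linear map $H^\vee\to V$, and its cokernel is torsion over $S/\mathfrak p$. Choose $c\notin\mathfrak p$ that kills this cokernel and all $H^j_{\mathfrak m}(M)$ with $j<t$. This is possible because the duals of the latter modules have dimension at most one.

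Fix a system of parameters $u,v\in\mathfrak m^\nu$ of $S/\mathfrak a$. For $N\ge1$ put
$$f_1=v^{1+(e-2)N},\qquad f_i=u^{1+(i-2)N}v^{(e-i)N}\quad(2\le i\le e).$$
For $e=3$ these are the monomials in the examples of Wang [W1] and Aberbach [AGH]. They satisfy
$$uf_1=vf_2,\qquad u^Nf_i=v^Nf_{i+1}\quad(2\le i<e). \tag{2}$$

The pair $f_1,f_e$ is a system of parameters of $S/\mathfrak a$. So Lemma 2.1 gives a regular sequence $x_1,\dots,x_e$ with $x_i\equiv f_i\pmod{\mathfrak a\cap\mathfrak m^\nu}$. Put $I=(x)$ and $\Delta=(x_iT_l-x_lT_i)_{i,l}\subseteq S[T_1,\dots,T_e]$.

Suppose, for a contradiction, that $\operatorname{rt}(I;M)\le r$ for all $N$. Put $K_j=\operatorname{Tor}^S_1(S/I^j,M)$. Then
$$\bigoplus_jK_j=\ker\big(\mathcal R(I;S)\otimes_SM\to\mathcal R(I;M)\big)=Z(x;M)/\Delta M[T]$$
is generated in degrees at most $r$.

### Step 1: transfer to local cohomology

Let $\mathbb F$ be the Koszul complex of $x_1-T_1,\dots,x_e-T_e$ on $S[T]/(T)^j$. The $(T)$-adic filtration of $\mathbb F$ has factors that are direct sums of Koszul complexes on $x$. So $\mathbb F$ is an $S$-free resolution of $S/I^j$ of length $e$. Hence
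$$\Theta_j:=\operatorname{Tor}^S_e(S/I^j,H)=\{(g_0,\dots,g_{j-1}):\ g_m\in H[T]_m,\ \ x_ig_m=T_ig_{m-1}\text{ for all }i,m\},$$
where $g_{-1}=0$.

**Claim.** *There is a map $K_j\to\Theta_j$ whose kernel and cokernel are killed by $c^t$.*

As in Roberts [Ro], tensor $\mathbb F$ with the Čech complex of $M$ with respect to $\mathfrak m$. For $a\ge1$, the module $\operatorname{Tor}_a(S/I^j,M)$ is supported at primes containing $I+\mathfrak a$, so it has finite length. One spectral sequence therefore identifies $H_1$ of the total complex with $K_j$.

The other spectral sequence has terms
$$E^2_{a,b}=\operatorname{Tor}_a(S/I^j,H^b_{\mathfrak m}(M)),\qquad 0\le a\le e,$$
in total degree $a-b$. Its differentials on page $n$ go from $(a,b)$ to $(a-n,b-n+1)$.

In total degree one the terms are $E^2_{e,t}=\Theta_j$ and $t$ terms with $b<t$. The latter are killed by $c$. No nonzero differential enters $(e,t)$. At most $t$ leave it, and their targets have $b<t$. So the edge map $K_j\twoheadrightarrow E^\infty_{e,t}\subseteq\Theta_j$ proves the claim.

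### Step 2: an annihilator for all $\Theta_j$

By (2), $ux_1-vx_2$ kills $H$. So for $(g_m)\in\Theta_j$ and $m\le j-1$ we have $uT_1g_{m-1}=vT_2g_{m-1}$. Iterating gives
$$u^mT_1^mg_{m-1}=v^mT_2^mg_{m-1}.$$
The left side has $T_2$-degree less than $m$, while the right side is divisible by $T_2^m$. Thus $u^mg_{m-1}=0$, and so $u^mx_1g_m=0$. This shows that $u^{j-1}x_1\Theta_j=0$.

By Step 1, $c^tu^rx_1$ kills $K_j$ for $j\le r$. These modules generate $\bigoplus K_j$, so it kills every $K_j$. Applying Step 1 again,
$$c^{2t}u^rx_1\,\Theta_j=0\quad\text{for all }j. \tag{3}$$

### Step 3: an ideal membership

Let $g_m\in H[T]_m$ be killed by $\Delta$. Then $T_l(x_ig_m)=T_i(x_lg_m)$ for all $i,l$. The first Koszul cohomology of $T_1,\dots,T_e$ on $H[T]$ vanishes, so there is $g_{m-1}\in H[T]_{m-1}$ with $x_ig_m=T_ig_{m-1}$ for all $i$. Since $T_1$ is a nonzerodivisor on $H[T]$, $\Delta$ also kills $g_{m-1}$.

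Continuing downward, we see that $g_m$ is the last component of an element of $\Theta_{m+1}$. By (3), $c^{2t}u^rx_1$ kills $(0:_{H[T]}\Delta)$.

The module $E=V^\vee$ is the injective hull of the residue field of $V$. It maps to $H$ with kernel killed by $c$. Put $\gamma=c^{2t+1}u^r$, which is nonzero in $V$ and independent of $N$. Then $\gamma x_1$ kills $(0:_{E[T]}\Delta)$.

Let $V'$ be the localization of $V[T]$ at $\mathfrak m_VV[T]$. The map $V\to V'$ is flat and local, and its closed fibre is a field. So $E\otimes_VV'$ is the injective hull of the residue field of $V'$. The localization of $(0:_{E[T]}\Delta)$ is therefore the Matlis dual of $V'/\Delta V'$, whose annihilator is $\Delta V'$. Since $x_i=f_i$ in $V$, we obtain
$$\gamma f_1=\sum_{i<l}b_{il}(f_iT_l-f_lT_i)\quad\text{with }b_{il}\in V'. \tag{4}$$

### Step 4: the contradiction

Let $\varepsilon_1,\dots,\varepsilon_e$ be the standard basis of $(V')^e$, and put
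$$\sigma=\gamma\varepsilon_1-\sum_{i<l}b_{il}(T_l\varepsilon_i-T_i\varepsilon_l).$$
Then $\sum\sigma_if_i=0$ by (4), and $\sum\sigma_iT_i=\gamma T_1$.

The ring $V$ is Cohen–Macaulay, so $u,v$ is a regular sequence in $V'$. The $e-1$ relations (2) form a matrix whose maximal minors are $\pm f_i$, and these generate an ideal of grade two. By the Hilbert–Burch theorem, the relations (2) generate all syzygies of $f_1,\dots,f_e$ over $V'$. Since $T_1$ is a unit of $V'$, it follows that
$$\gamma\in(uT_1-vT_2,\ u^N,\ v^N)V'.$$
This holds for every $N$, and $V'$ does not depend on $N$. Krull's intersection theorem gives $\gamma\in(uT_1-vT_2)V'$.

Let $\mathfrak r'$ be a height one prime of $V'$ containing $uT_1-vT_2$. Then $\mathfrak r=\mathfrak r'\cap V$ contains $\gamma\neq0$. So $\mathfrak rV'$ is a nonzero prime inside $\mathfrak r'$, and it must equal $\mathfrak r'$. Comparing coefficients gives $u,v\in\mathfrak r$. Then the height one prime $\mathfrak r'$ contains a regular sequence of length two, which is impossible. This proves (L1), and with it Theorem A. ∎

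## 6. Unbounded index of reducibility

We need an integral version of the fact that Gorenstein ideals of codimension three can require arbitrarily many generators [BE].

**Lemma 6.1.** *Let $n\ge2$, $m=2n-1$, and $\mathfrak c=(X_1^m,X_2^m,X_3^m)\subseteq\mathbb Z[X_1,X_2,X_3]$. There is a form $f\in\mathbb Z[X]$ of positive degree with the following properties.*

(a) *For every ring $\Lambda$ and every nonzero form $g\in\Lambda[X]$ of degree less than $n$, we have $gf\notin\mathfrak c\Lambda[X]$.*

(b) *There are forms $g_1,\dots,g_{2n+1}\in\mathbb Z[X]_n$, linearly independent over every field, with $g_lf\in\mathfrak c$.*

*Proof.* Define Chebyshev polynomials by $\chi_0=1$, $\chi_1=y$ and $\chi_{j+1}=y\chi_j-\chi_{j-1}$. They form a basis of $\mathbb Z[y]$ and satisfy $\chi_i\chi_j=\sum_{l=0}^{\min(i,j)}\chi_{i+j-2l}$.

For a form $g$ of degree $2n-2$, let $\lambda(g)$ be the coefficient of $\chi_0\chi_0$ when $g(y,z,1)$ is written in the basis $\chi_i(y)\chi_j(z)$. The pairing $(g,h)\mapsto\lambda(gh)$ on $\mathbb Z[X]_{n-1}$ is unimodular, because the products $\chi_i(y)\chi_j(z)$ with $i+j\le n-1$ give an orthonormal basis.

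Put $\omega=(m-1,m-1,m-1)$ and
$$f=\sum_{|\alpha|=2n-2}\lambda(X^\alpha)X^{\omega-\alpha}.$$
Let $g$ be a form of degree $j\le2n-2$. The monomials of degree $j+\deg f$ outside $\mathfrak c$ are the $X^{\omega-\beta}$ with $\beta\in\mathbb N^3$ and $|\beta|=2n-2-j$. The coefficient of $X^{\omega-\beta}$ in $gf$ is $\lambda(gX^\beta)$. So, over any coefficient ring, $gf\in\mathfrak c$ exactly when all $\lambda(gX^\beta)$ vanish.

Unimodularity, applied to $gX_1^{n-1-j}$, now gives (a). For $j=n$, these conditions define the kernel of a map from $\mathbb Z[X]_n$ to a free group of rank $\binom n2$. This kernel is a direct summand of rank at least $\binom{n+2}2-\binom n2=2n+1$, which gives (b). ∎

We now prove (L2). By §2 we may assume $\delta=3$. Let $i\ge1$ be the largest index for which $D=\operatorname{Ext}^i_S(M,S)$ has dimension three. Then $1\le i\le d-3$.

Choose $\mathfrak p\in\operatorname{Supp}D$ with $\dim S/\mathfrak p=3$. By Cohen's theorem, $S/\mathfrak p$ is finite over a regular local subring $(B,\mathfrak n)$. By Lemma 2.1, applied to $S/\mathfrak a$, a regular system of parameters of $B$ lifts to elements of $S$ that form a system of parameters of $S/\mathfrak a$. Let $u_1,u_2,u_3$ be the $\nu$-th powers of these lifts.

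For each $n\ge2$, take $m$ and $f$ from Lemma 6.1. Apply Lemma 2.1 to the $d$ elements
$$u_1^m,\ u_2^m,\ u_3^m,\ f(u),\ 0,\dots,0$$
and the ideal $\mathfrak a\cap\mathfrak m^\nu$. This gives a system of parameters $x_1,\dots,x_4,z_1,\dots,z_{d-4}$ of $S$ in $\mathfrak m^\nu$, with all $z_l\in\mathfrak a$. Let $Q_n$ be the ideal it generates.

Suppose, for a contradiction, that $\operatorname{ir}(Q_n;M)=\mu(\operatorname{Hom}(M,S/Q_n))$ is bounded. Put
$$U_n=\big((u_1^m,u_2^m,u_3^m)D:_Df(u)\big).$$

### Step 1: $\mu(U_n)$ is bounded

We use §3 with $s=0$, so "small" means that the number of generators is bounded. Koszul complexes $\operatorname{Kos}(-)$ are placed in nonpositive cohomological degrees.

Let $C=\tau_{\ge1}\mathbf R\!\operatorname{Hom}_S(M,S)$. Tensor the triangle $M^*\to\mathbf R\!\operatorname{Hom}(M,S)\to C$ with $\operatorname{Kos}(x,z)$. Since $H^1(\operatorname{Kos}(x,z)\otimes M^*)=0$, we get a surjection
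$$\operatorname{Hom}(M,S/Q_n)\twoheadrightarrow H^0(\operatorname{Kos}(x,z)\otimes C).$$

The ideal $\mathfrak a$ is the product of the annihilators of the cohomology modules of $C$. By induction on truncation triangles, it therefore kills $C$ in the derived category. Hence $\operatorname{Kos}(z_l)\otimes C\cong C\oplus C[1]$ for each $l$. As $0\le i-1\le d-4$, the complex $C[i-1]$ is a direct summand of $\operatorname{Kos}(z)\otimes C$. So the family $H^{i-1}(\operatorname{Kos}(x)\otimes C)$ is small.

Put $C'=\tau_{\le i}C$ and $C''=\tau_{>i}C$, and write $h^j(-)=H^j(\operatorname{Kos}(x)\otimes-)$. The cohomology modules of $C''$ have dimension at most two. So each $h^j(C'')$ is coherent, by the spectral sequence argument of Lemma 4.1. Consider the exact sequence
$$h^{i-2}(C'')\to h^{i-1}(C')\to h^{i-1}(C)\to h^{i-1}(C'').$$
The last map has small source and tame target. Its image is therefore bounded, and its kernel is small by Lemma 3.1(a). Hence $h^{i-1}(C')$ is small.

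Finally, there are surjections
$$h^{i-1}(C')\twoheadrightarrow H_1(x_1,\dots,x_4;D)\twoheadrightarrow U_n/(u_1^m,u_2^m,u_3^m)D.$$
The first is onto because $h^i(\tau_{<i}C)=0$. The second comes from the Koszul long exact sequence, using $\mathfrak aD=0$. So $\mu(U_n)$ is bounded.

### Step 2: $\mu(U_n)$ is unbounded

The $B$-module $D/\mathfrak pD$ has positive rank. Fix a nonzero $B$-linear map $\psi:D/\mathfrak pD\to B$ and a nonzero element $b$ of its image, say $b\in\mathfrak n^a\setminus\mathfrak n^{a+1}$. Let $J_n\subseteq B$ be the image of $U_n$ under $D\to D/\mathfrak pD\to B$. It is an ideal, and
$$\mu_B(J_n)\le\mu_B(S/\mathfrak p)\,\mu(U_n). \tag{5}$$

Put $\mathfrak q=(u_1,u_2,u_3)B$. We have $f(u)J_n\subseteq(u_1^m,u_2^m,u_3^m)B$. The initial ideal of the right side in $\operatorname{gr}_{\mathfrak q}B=(B/\mathfrak q)[X]$ is generated by $X_1^m,X_2^m,X_3^m$, since these form a regular sequence. By Lemma 6.1(a), no element of $J_n$ has an initial form of degree less than $n$. Thus
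$$J_n\subseteq\mathfrak q^n\subseteq\mathfrak n^{\nu n}.$$

By Lemma 6.1(b), $g_l(u)D\subseteq U_n$. So $J_n$ contains $bg_1(u),\dots,bg_{2n+1}(u)$. These elements are linearly independent in $\mathfrak n^{\nu n+a}/\mathfrak n^{\nu n+a+1}$, because $\operatorname{gr}_{\mathfrak n}B$ is a polynomial ring over a field. Since $\mathfrak n^{a+1}J_n\subseteq\mathfrak n^{\nu n+a+1}$, we get
$$2n+1\le\ell_B(J_n/\mathfrak n^{a+1}J_n)\le\mu_B(J_n)\,\ell_B(B/\mathfrak n^{a+1}).$$
By (5), $\mu(U_n)\to\infty$, contradicting Step 1. This proves (L2), and with it Theorem B. ∎

## References

[AGH] I. M. Aberbach, L. Ghezzi, H. T. Hà, *Homology multipliers and the relation type of parameter ideals*, Pacific J. Math. 226 (2006), 1–39.

[As] M. Aschenbrenner, *Bounds and definability in polynomial rings*, Q. J. Math. 56 (2005).

[BCV] W. Bruns, A. Conca, M. Varbaro, *Castelnuovo–Mumford regularity and powers*, in Commutative Algebra, Springer, 2021.

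[BE] D. Buchsbaum, D. Eisenbud, *Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3*, Amer. J. Math. 99 (1977).

[C1] N. T. Cuong, *On the dimension of the non-Cohen–Macaulay locus of local rings admitting dualizing complexes*, Math. Proc. Cambridge Philos. Soc. 109 (1991), 479–488.

[C2] N. T. Cuong, *On the least degree of polynomials bounding above the differences between lengths and multiplicities of certain systems of parameters in local rings*, Nagoya Math. J. 125 (1992), 105–114.

[GS] S. Goto, N. Suzuki, *Index of reducibility of parameter ideals in a local ring*, J. Algebra 87 (1984), 53–88.

[He] G. Hermann, *Die Frage der endlich vielen Schritte in der Theorie der Polynomideale*, Math. Ann. 95 (1926).

[K] P. Klein, *Characterizing finite length local cohomology in terms of bounds on Koszul cohomology*, arXiv preprint, October 2018.

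[La] Y.-H. Lai, *On the relation type of systems of parameters*, J. Algebra 175 (1995).

[LT] C. H. Linh, N. V. Trung, *Uniform bounds in generalized Cohen–Macaulay rings*, J. Algebra 304 (2006); arXiv:math/0606639.

[Pa] K. Pardue, *Deformation classes of graded modules and maximal Betti numbers*, Illinois J. Math. 40 (1996).

[Pl] F. Planas-Vilanova, *The strong uniform Artin–Rees property in codimension one*, arXiv:math/9902106.

[Q] P. H. Quy, *On the uniform bound of the index of reducibility of parameter ideals of a module whose polynomial type is at most one*, Arch. Math. 101 (2013); arXiv:1311.0987.

[Ro] P. Roberts, *Two applications of dualizing complexes over local rings*, Ann. Sci. École Norm. Sup. 9 (1976).

[Sa] J. D. Sally, *Numbers of Generators of Ideals in Local Rings*, Marcel Dekker, 1978.

[W1] H.-J. Wang, *Some uniform properties of 2-dimensional local rings*, J. Algebra 188 (1997).

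[W2] H.-J. Wang, *The relation-type conjecture holds for rings with finite local cohomology*, Comm. Algebra 25 (1997).
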